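\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\lk}{\mathfrak{k}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\aq}{/\!\!/}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Retracting free group character varieties]{A short proof of the retraction theorem for free group character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florentino and Lawton proved that the character variety of a free group in a complex reductive group $G$ admits a strong deformation retraction onto the character space of a maximal compact subgroup $K$. We give a short, self-contained proof. The theorems of Kempf--Ness and Neeman--Schwarz, on which the earlier proofs depend, are replaced by two estimates for a single integral over $K$.
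\end{abstract}

\maketitle

\section{Introduction}

Fix a free group $\F_r$ of rank $r\geq1$, a complex affine reductive group $G$, and a maximal compact subgroup $K\subset G$. Conjugation gives two moduli spaces: the affine variety $\X_r(G)=\hm(\F_r,G)\aq G$, taken with its Euclidean topology, and the compact orbit space $\X_r(K)=\hm(\F_r,K)/K$.

Bratholdt and Cooper \cite{BC} retracted the first space onto the second for $G=\mathrm{SL}(2,\C)$. The general case is the main theorem of Florentino and Lawton \cite{FL}, and our aim is to simplify its proof.

\begin{thm}\label{thm:main}
For every $r$, $G$ and $K$ as above, with $G$ possibly disconnected, the natural map $\X_r(K)\to\X_r(G)$ is a closed embedding whose image is a strong deformation retract of $\X_r(G)$. Hence the two spaces are homotopy equivalent.
\end{thm}

Polar decomposition retracts $G^r$ onto $K^r$, but it commutes only with conjugation by $K$. The difficulty is therefore to choose representatives for the points of $\X_r(G)$, continuously and uniquely up to $K$. In \cite{FL} they come from a theorem of Neeman and Schwarz \cite{Ne,Sch}, which identifies an affine quotient with the zero set of a moment map modulo $K$. The later proof in \cite{CFLO} uses the real version of that theorem \cite{RS}, together with Whitehead's theorem.

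The usual proof of this identification has four ingredients. Each fiber of the quotient map contains exactly one closed $G$-orbit. An orbit through a zero of the moment map is closed; this theorem of Kempf and Ness \cite{KN} is proved by the Hilbert--Mumford criterion or by reduction to tori (see \cite{Lo,BL}). Two zeros in one $G$-orbit are $K$-conjugate, by convexity. Finally, properness rests on the description of the null cone by orbit closures.

We use none of these. For tuples of matrices $v$ and $w$, consider instead
\[
\int_K e^{t\ip{k\cdot w-v}{v}}\,dk .
\]
This integral depends on $w$ only through the values of the invariant polynomials. As $t\to\infty$, it decays exponentially if $\norm w\leq\norm v$ and $w\notin K\cdot v$. It decays only like a power of $t$ if $w=v$ is a zero of the moment map. Comparing the two rates gives both uniqueness and continuity of the representatives. Apart from calculus, the proof needs only the polar decomposition and the facts that define $\X_r(G)$ as a space, all recalled in Section \ref{sec:prelim}.

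Several parts of the argument have earlier sources. Applying the polar retraction to distinguished representatives is the idea of \cite{FL}. Minimizing the norm goes back to \cite{KN}, and the rescaling argument for properness is the customary one (compare \cite{Sch}). Lemma \ref{lem:laplace} is a variant of a computation of Franks and Walter \cite[Proposition 3.1]{FW}, who estimate $\int_K\ip{k\cdot v}{v}^m\,dk$ in order to express the minimal length in an orbit closure as a limit. Kernels of a similar kind occur in the theory of peak sets \cite[Chapter 10]{Ru}. The step that we have not found elsewhere is the comparison of two different points in the proof of Proposition \ref{prop:key}, which removes $G$-orbits and their closures from the argument.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:polar} records the polar retraction. Section \ref{sec:balanced} estimates the integral and obtains the representatives. The theorem is deduced in Section \ref{sec:sdr}, and Section \ref{sec:other} comments on groups that are not free.

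\section{Preliminaries}\label{sec:prelim}

\subsection{Reductive groups}

Let $\lk$ be the Lie algebra of $K$. We use the standard structure theorem \cite[Chapter 5, \S2]{OV}: $K$ is Zariski dense in $G$, the Lie algebra of $G$ is $\lk\oplus i\lk$, and
\begin{equation}\label{eq:polar}
K\times i\lk\to G,\qquad (k,P)\mapsto ke^{P},
\end{equation}
is a diffeomorphism.

Take a faithful algebraic representation of $G$, make $K$ unitary by averaging a Hermitian form, and replace $g$ by $\mathrm{diag}(g,\det g^{-1})$. Then $G\subset\mathrm{SL}(n,\C)$ and $K\subset\mathrm{SU}(n)$ for some $n$. In particular $G$ is Zariski closed in $\mathfrak{gl}(n,\C)$.

\subsection{Representation spaces}

Evaluation on a free basis identifies $\hm(\F_r,K)$ with $K^r$ and $\hm(\F_r,G)$ with the closed subvariety $G^r$ of $V=\mathfrak{gl}(n,\C)^r$. For $v,w\in V$, $g\in G$ and $A\in\lk$, put
\[
g\cdot v=(gv_jg^{-1})_j,\qquad A\cdot v=(Av_j-v_jA)_j,\qquad \ip vw=\sum_{j=1}^r\tr(v_jw_j^*).
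\]
This Hermitian form is complex linear in its first argument. The group $K$ acts by unitary operators, and $\lk$ by skew-Hermitian ones.

\subsection{Character spaces}

Let $dk$ be the Haar probability measure on $K$. The average of $f\in\C[V]$ is
\[
f^\natural(v)=\int_K f(k\cdot v)\,dk .
\]
It is a $K$-invariant polynomial, so it is $G$-invariant by Zariski density. By Hilbert's finiteness theorem \cite[Chapter 3]{Do}, the algebra $\C[V]^G$ is generated by homogeneous polynomials $f_1,\dots,f_N$ of positive degrees $d_1,\dots,d_N$. Write
\[
\pi=(f_1,\dots,f_N):V\to\C^N .
\]

By definition, $\X_r(G)$ is the maximal spectrum of $\C[G^r]^G$. The restrictions of the $f_j$ generate this ring, since an invariant on $G^r$ can be extended to $V$ and then averaged. They therefore embed $\X_r(G)$ in $\C^N$, and its Euclidean topology is the induced one. Every maximal ideal $\mathfrak n$ of $\C[G^r]^G$ has a zero in $G^r$. Otherwise the Nullstellensatz would give $1=\sum a_jb_j$ with $a_j\in\mathfrak n$ and $b_j\in\C[G^r]$, and averaging would give $1\in\mathfrak n$. Thus
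\[
\X_r(G)=\pi(G^r)\subset\C^N,
\]
and the natural map from $\X_r(K)=K^r/K$ is the one induced by $\pi$.

\section{The Polar Retraction}\label{sec:polar}

For $s\in[0,1]$, use \eqref{eq:polar} to define $\phi_s(ke^P)=ke^{(1-s)P}$. Let $\phi_s$ act on $G^r$ entry by entry.

\begin{lem}\label{lem:polar}
The maps $\phi_s$ form a strong deformation retraction of $G^r$ onto $K^r$, and $\phi_s(h\cdot v)=h\cdot\phi_s(v)$ for $h\in K$.
\end{lem}

\begin{proof}
Since \eqref{eq:polar} is a homeomorphism, $\phi_s(v)$ is continuous in $(v,s)$. By the formula, $\phi_0$ is the identity, $\phi_1$ takes values in $K^r$, and every $\phi_s$ fixes $K^r$ pointwise. Equivariance holds because the polar decomposition of $hke^Ph^{-1}$ is $(hkh^{-1})e^{hPh^{-1}}$.
\end{proof}

\section{Balanced Tuples and an Integral over $K$}\label{sec:balanced}

Call $v\in V$ \emph{balanced} if $\ip{A\cdot v}{v}=0$ for all $A\in\lk$. The balanced tuples form a closed set that is stable under $K$ and under scalar multiplication.

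Fix a balanced $v$. For $w\in V$ and $t>0$, set
\[
J_t(w)=\int_K e^{t\ip{k\cdot w-v}{v}}\,dk .
\]
The identity $2\re\ip{u-v}{v}=\norm u^2-\norm v^2-\norm{u-v}^2$ shows that
\begin{equation}\label{eq:gauss}
\bigl|e^{t\ip{u-v}{v}}\bigr|\leq e^{-t\norm{u-v}^2/2}\qquad\text{whenever }\norm u\leq\norm v .
\end{equation}

\begin{lem}\label{lem:laplace}
Let $d=\dim K\cdot v$. Then $t^{d/2}J_t(v)$ has a positive limit as $t\to\infty$.
\end{lem}

\begin{proof}
This is Laplace's method. We have $J_t(v)=\int e^{t\ip{u-v}{v}}\,d\nu(u)$, where $\nu$ is the invariant probability measure on the compact manifold $K\cdot v$. Let $\lm$ be a complement in $\lk$ to $\{A: A\cdot v=0\}$, with the Euclidean norm $|A|=\norm{A\cdot v}$. On a small open ball $U\subset\lm$ about $0$, the map $A\mapsto e^A\cdot v$ is a chart of $K\cdot v$. In this chart $d\nu=\rho(A)\,dA$, with $\rho$ continuous, positive and bounded.

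Since $v$ is balanced and $A$ acts as a skew-Hermitian operator, the exponent satisfies
\begin{align*}
\psi(A):=\ip{e^A\cdot v-v}{v}&=\ip{A\cdot v}{v}+\tfrac12\ip{A\cdot(A\cdot v)}{v}+O(|A|^3)\\
&=-\tfrac12|A|^2+O(|A|^3).
\end{align*}
Shrink $U$ so that $\re\psi(A)\leq-|A|^2/4$ on it. After the substitution $A=Y/\sqrt t$, the contribution of the chart to $t^{d/2}J_t(v)$ is
\[
\int_{\sqrt t\,U}e^{t\psi(Y/\sqrt t)}\rho(Y/\sqrt t)\,dY\ \longrightarrow\ \rho(0)\int_{\lm}e^{-|Y|^2/2}\,dY>0,
\]
by dominated convergence with the bound $(\sup\rho)\,e^{-|Y|^2/4}$. (If $d=0$, the chart is the point $v$ and contributes $\nu(\{v\})>0$.) The rest of the orbit lies at a positive distance from $v$, so by \eqref{eq:gauss} its contribution is exponentially small.
\end{proof}

\begin{prop}\label{prop:key}
Let $v$ be balanced. If $w\in V$ satisfies $\pi(w)=\pi(v)$ and $\norm w\leq\norm v$, then $w\in K\cdot v$.
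\end{prop}

\begin{proof}
For each $m\geq0$, the function $f(u)=\ip{u-v}{v}^m$ belongs to $\C[V]$. Its average $f^\natural$ is a polynomial in $f_1,\dots,f_N$, so $f^\natural(w)=f^\natural(v)$. Summing the exponential series, which converges uniformly on the two compact orbits, gives $J_t(w)=J_t(v)$. Let $\delta=\min_{k\in K}\norm{k\cdot w-v}$. Then \eqref{eq:gauss} gives
\[
|J_t(v)|=|J_t(w)|\leq e^{-t\delta^2/2}\qquad\text{for all }t>0 .
\]
By Lemma \ref{lem:laplace}, this forces $\delta=0$.
\end{proof}

Let $\B$ be the set of balanced tuples in $G^r$. It is closed in $V$.

\begin{cor}\label{cor:rep}
The set $\B$ has the following properties.
\begin{enumerate}
\item[$(i)$] It contains $K^r$, and $\pi(\B)=\X_r(G)$.
\item[$(ii)$] Two points of $\B$ with the same image under $\pi$ are $K$-conjugate.
\item[$(iii)$] The map $\pi:\B\to\X_r(G)$ is proper.
\end{enumerate}
\end{cor}

\begin{proof}
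$(i)$ For $k\in K$ we have $\tr\bigl((Ak-kA)k^*\bigr)=\tr A-\tr A=0$, so $K^r\subset\B$. For $x\in\X_r(G)$, the set $\pi^{-1}(x)\cap G^r$ is nonempty, closed in $V$ and $G$-stable. Let $v$ be a point of least norm in it. For $A\in\lk$,
\[
0=\frac{d}{ds}\Big|_{s=0}\norm{e^{isA}\cdot v}^2=2\re\bigl(i\ip{A\cdot v}{v}\bigr).
\]
As $\ip{A\cdot v}{v}$ is purely imaginary, it vanishes. So $v\in\B$.

$(ii)$ Apply Proposition \ref{prop:key}, taking for $v$ the point of larger norm.

$(iii)$ The preimage of a compact set is closed in $V$, so it suffices to show that it is bounded. Suppose that $v^{(m)}\in\B$, that $\norm{v^{(m)}}\to\infty$, and that $\pi(v^{(m)})$ is bounded. Along a subsequence, $v^{(m)}/\norm{v^{(m)}}$ converges to a balanced unit vector $u\in V$. By homogeneity,
\[
f_j(u)=\lim_m f_j(v^{(m)})/\norm{v^{(m)}}^{d_j}=0\qquad\text{for every }j .
\]
Thus $\pi(0)=\pi(u)$, and Proposition \ref{prop:key} gives $0\in K\cdot u$. This contradicts $\norm u=1$.
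\end{proof}

\section{The Strong Deformation Retraction}\label{sec:sdr}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By parts $(i)$ and $(ii)$ of Corollary \ref{cor:rep}, the continuous map $K^r/K\to\X_r(G)$ is injective. Its domain is compact and its target is Hausdorff, so it is a closed embedding, with image $\pi(K^r)$.

Define $\Phi_s:\X_r(G)\to\X_r(G)$ by
\[
\Phi_s(\pi(v))=\pi(\phi_s(v))\qquad\text{for }v\in\B,\ s\in[0,1].
\]
Every point of $\X_r(G)$ has a representative $v\in\B$ by $(i)$, and it is unique up to $K$ by $(ii)$. Since $\phi_s$ is $K$-equivariant, $\Phi_s$ is well defined.

By $(i)$ and $(iii)$, the map $\pi\times\mathrm{id}:\B\times[0,1]\to\X_r(G)\times[0,1]$ is a proper continuous surjection of metric spaces. It is therefore closed, and so a quotient map. Its composite with $(x,s)\mapsto\Phi_s(x)$ is the continuous map $(v,s)\mapsto\pi(\phi_s(v))$. Hence $\Phi_s(x)$ is continuous in $(x,s)$.

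By Lemma \ref{lem:polar}, $\Phi_0$ is the identity and $\Phi_1$ takes values in $\pi(K^r)$. Finally, if $v\in K^r$, then $v\in\B$ and $\phi_s(v)=v$, so $\Phi_s$ fixes $\pi(v)$ for all $s$.
\end{proof}

\subsection{Relation to symplectic reduction}

A tuple is balanced exactly when the moment map of the unitary $K$-action on $V$ vanishes on it. So $\B$ is the Kempf--Ness set of $G^r$, and Corollary \ref{cor:rep} recovers the homeomorphism $\B/K\cong\X_r(G)$ of \cite{Ne,Sch}. The homotopy $\Phi_s$ is then the one constructed in \cite{FL}, for our choice of embedding. The other half of the Neeman--Schwarz theorem, a retraction of $G^r$ onto $\B$, is not needed and is not proved here.

\section{A remark on other groups}\label{sec:other}

Freeness was essential only in Lemma \ref{lem:polar}. If a group $\Gamma$ has $r$ generators, then $\hm(\Gamma,G)$ is a closed $G$-stable subvariety of $G^r$. Sections \ref{sec:prelim} and \ref{sec:balanced} apply to it unchanged, with $\hm(\Gamma,K)$ in place of $K^r$. By the argument of Section \ref{sec:sdr}, any $K$-equivariant strong deformation retraction of $\hm(\Gamma,G)$ onto $\hm(\Gamma,K)$ therefore yields a strong deformation retraction of $\hm(\Gamma,G)\aq G$ onto $\hm(\Gamma,K)/K$. This criterion appears in \cite[\S2]{FL2}, where it is derived from the theorems of Neeman--Schwarz and Whitehead.

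\end{document}
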